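\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\II}[1]{\bm{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp bounds for Bayesian sequential change diagnosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Bayesian sequential change diagnosis, the law of a sequence of independent observations switches at a hidden geometric time to one of finitely many alternatives, and one has to raise an alarm and name the new law. Dayanik, Goulding, and Poor showed that the optimal alarm is the entrance time of the posterior process into a union of convex sets, that it has a finite mean, and that truncation at $N$ stages costs $O(1/N)$. The best possible quantitative form of this solution is found here, in terms of the hazard rate $p$, the delay cost $c$, and the largest stopping risk $H>c$. The optimal alarm time is dominated, in the increasing convex order, by the disorder time plus an independent geometric variable with mean $H/c$. The tail of this sum gives the exact worst-case errors of the $N$-stage value function and stopping regions. For the Bayes risk itself the exact worst case is smaller and equals $H(1-\min\{p,c/H\})^N$, under a condition that excludes very cheap false alarms and cannot be dropped. The exponential rate of the truncation error is also identified in every individual model, for all but countably many delay costs. Nothing is assumed about the laws of the observations.
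\end{abstract}

\maketitle

\section{Introduction}

A sequence of independent observations starts out with a known law $\P_0$. At a hidden disorder time $\theta$ its law becomes one of $M$ known alternatives $\P_1,\ldots,\P_M$, and the index $\mu$ of that alternative is hidden as well. Sequential change diagnosis asks for an alarm soon after $\theta$, together with a correct guess of $\mu$. A machine that can break down in several ways is the standard example. Running it after a fault is expensive, and so are a needless shutdown and the repair of the wrong part. The problem contains both quickest change detection ($M=1$) and sequential multi-hypothesis testing ($\theta=0$).

Nikiforov \cite{Nik} and Lai \cite{Lai} study asymptotic versions of the problem. Dayanik, Goulding, and Poor \cite{DGP} solve the Bayesian version exactly: one should stop when the posterior distribution first enters one of $M$ convex sets. These sets are computed from problems truncated at $N$ stages. The solution comes with three guarantees. The optimal alarm time has a finite mean, the truncated stopping sets decrease to the optimal ones, and the truncation error is at most $(H^2/c+H/p)/N$. Here $c$ is the delay cost, $p$ is the hazard rate of $\theta$, and $H$ is the largest risk of stopping at once. Dayanik and Goulding \cite{DG} and Ma, Lai, and Cui \cite{MLC} extend the exact solution to hidden Markov and two-stage models. Dayanik, Powell, and Yamazaki \cite{DPY} and Tartakovsky \cite{Tar} give simpler strategies that are asymptotically optimal.

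The approximation of a Bayes sequential risk by truncation goes back to Wald \cite{Wald}; see also Hoeffding \cite{Hoe}. Geometric convergence of undiscounted value iteration is known in other settings. Hansen \cite{Han} treats stochastic shortest path problems, and Lincoln and Rantzer \cite{LR} give explicit rates when the cost-to-go is at most a fixed multiple of the running cost. In change diagnosis, however, the running cost vanishes at a corner of the state space. Moreover, the observations are conditionally i.i.d., and this turns out to restrict the worst case. To our knowledge, the optimal form of the three guarantees has not been determined. In this paper we determine it for every $N\ge1$, every $p$, and every $c<H$.

Sections \ref{sec:problem} and \ref{sec:known} state the problem and the results of \cite{DGP} that we use. In Section \ref{sec:bounds} we show that all three guarantees are governed by one random variable $\theta+G$, where $G$ is geometric with mean $H/c$ and independent of $\theta$. It dominates the optimal alarm time in the increasing convex order. The truncation error is at most
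\[
H\,\P\{\theta+G>N+1\},
\]
and Markov's inequality applied to this tail gives back the bound of \cite{DGP}. Each truncated stopping set lies in an explicit dilation of the optimal one. At the prior of the original problem we obtain the smaller bound $H(1-\min\{p,c/H\})^N$ by a separate argument, which compares the problem with its time shifts. We then show that none of these four bounds can be improved. Finally, we find the worst-case exponential rate for every fixed cost matrix and, outside a countable set of delay costs, the exact rate in every fixed model.

Section \ref{sec:examples} treats the two classical special cases and shows that the exceptions made in our theorems are needed. Section \ref{sec:iterations} draws the consequences for computation. The proofs of the numbered results are in the Appendix.

\section{Problem statement}\label{sec:problem}

Let $\Mh\triangleq\{1,\ldots,M\}$, and let $\P_0,\ldots,\P_M$ be probability measures on a measurable space $E$, with densities $f_0,\ldots,f_M$ relative to a $\sigma$-finite measure $m$. They need not be distinct or mutually absolutely continuous. Fix $p\in(0,1)$ and positive weights $\nu_1,\ldots,\nu_M$ with sum one, and put $q\triangleq1-p$. Let $S^M$ be the set of probability vectors $\pi=(\pi_0,\ldots,\pi_M)$, with corners $e_0,\ldots,e_M$. For $\pi\in S^M$, the pair $(\theta,\mu)$ has the law
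\[
\P_\pi\{\theta=0,\mu=i\}=\pi_i,\qquad
\P_\pi\{\theta=t,\mu=i\}=\pi_0\,q^{t-1}p\,\nu_i,\qquad t\ge1,\ i\in\Mh .
\]
Given $(\theta,\mu)$, the observations $X_1,X_2,\ldots$ are independent, and $X_n$ has law $\P_0$ if $n<\theta$ and law $\P_\mu$ if $n\ge\theta$. Let $\F_n\triangleq\sigma(X_1,\ldots,X_n)$, with $\F_0$ trivial.

A \emph{strategy} $(\tau,d)$ consists of a stopping time $\tau$ and an $\F_\tau$-measurable decision $d\in\Mh$. Its risk is
\begin{equation}\label{eq:risk}
R_\pi(\tau,d)\triangleq\E_\pi\big[c(\tau-\theta)^++a_{0d}\II{\tau<\theta}+a_{\mu d}\II{\theta\le\tau<\infty}\big],
\end{equation}
where $c>0$, $a_{ij}\ge0$, and $a_{jj}=0$. Let $V(\pi)$ be the infimum of \eqref{eq:risk} over all strategies, and $V^N(\pi)$ the infimum over those with $\tau\le N$. The \emph{truncation error} is
\[
\Delta_N(\pi)\triangleq V^N(\pi)-V(\pi)\ge0 .
\]
In the original diagnosis problem, $\theta$ and $\mu$ are independent and $\P\{\theta=0\}=p_0$. Its initial state is $\pi^*\triangleq(1-p_0,p_0\nu_1,\ldots,p_0\nu_M)$, and we write $R^*\triangleq V(\pi^*)$ and $R^*_N\triangleq V^N(\pi^*)$. The other initial states matter because value iteration runs on all of $S^M$. We write $\|\cdot\|$ for the supremum norm on $S^M$.

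\section{The posterior process and the optimal strategy}\label{sec:known}

Let $\Pi_n\in S^M$ have the coordinates $\Pi_n^{(0)}\triangleq\P_\pi\{\theta>n\mid\F_n\}$ and $\Pi_n^{(i)}\triangleq\P_\pi\{\theta\le n,\mu=i\mid\F_n\}$. For $\phi\in\R_+^{M+1}$ and $x\in E$, put $|\phi|\triangleq\sum_i\phi_i$ and
\[
D(\phi,x)\triangleq\big(q\phi_0f_0(x),\ (\phi_1+p\nu_1\phi_0)f_1(x),\ \ldots,\ (\phi_M+p\nu_M\phi_0)f_M(x)\big).
\]
Given $\F_n$, the next observation has density $|D(\Pi_n,\cdot)|$, and $\Pi_{n+1}$ is proportional to $D(\Pi_n,X_{n+1})$. We extend every function $g$ on $S^M$ to $\R_+^{M+1}$ by $g(\phi)\triangleq|\phi|\,g(\phi/|\phi|)$ and $g(0)\triangleq0$. The Markov process $\Pi$ then has the transition operator $(\T g)(\phi)=\int_E g(D(\phi,x))\,m(dx)$.

Let $h_j(\pi)\triangleq\sum_{i=0}^M\pi_ia_{ij}$ and $h\triangleq\min_jh_j$. With the best terminal decision, the risk of a finite stopping time $\tau$ is
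\[
\E_\pi\Big[\sum_{n<\tau}c(1-\Pi_n^{(0)})+h(\Pi_\tau)\Big].
\]
We assume that $\|h\|>0$, since otherwise $V^N=V=0$. Define the subsets
\[
\Gamma\triangleq\{V=h\},\qquad \Gamma^{(j)}\triangleq\{V=h=h_j\},\qquad \Gamma^{(j)}_N\triangleq\{V^N=h=h_j\}
\]
of $S^M$, and let $\sigma\triangleq\inf\{n\ge0:\Pi_n\in\Gamma\}$. The facts above and the next theorem are from \cite[Sections 3 and 4]{DGP}. Parts (b), (c), and (d) are taken from Theorem 4.13, Theorem 4.15, and Proposition 4.10 of the arXiv version.

\begin{theorem}[Dayanik, Goulding, and Poor]\label{T:DGP}\hfill
\begin{itemize}
\item[(a)] The functions $V$ and $\T V$ are concave, $V$ is continuous, and
$V(\pi)=\min\{h(\pi),\,c(1-\pi_0)+(\T V)(\pi)\}$ on $S^M$.
\item[(b)] The sets $\Gamma_N^{(j)}$ are closed and convex, contain $e_j$, and decrease to $\Gamma^{(j)}$.
\item[(c)] For every initial state, $\sigma$ is optimal and $\E_\pi\sigma<\infty$. The process $\sum_{k<n}c(1-\Pi_k^{(0)})+V(\Pi_n)$ stopped at $\sigma$ is a martingale.
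\item[(d)] For every $N\ge1$, we have $\|\Delta_N\|\le(\|h\|^2/c+\|h\|/p)/N$.
\end{itemize}
\end{theorem}

\section{Sharp bounds for the optimal solution}\label{sec:bounds}

The first two subsections allow false alarms and false isolations to have different scales. Fix numbers $H\ge b>0$ such that
\begin{equation}\label{eq:majorant}
h(\pi)\le\bar h(\pi)\triangleq H\pi_0+b(1-\pi_0),\qquad\pi\in S^M .
\end{equation}
The choice $H=b=\|h\|$ is always possible. Put
\[
\varepsilon\triangleq\min\{1,c/b\},\qquad r\triangleq1-\varepsilon,\qquad
\kappa\triangleq\min\{p,\varepsilon\},\qquad\rho\triangleq1-\kappa .
\]
Let $G$ be independent of $\theta$, with $\P\{G>k\}=r^k$ for $k\ge0$, and define
\[
B_N(\pi_0)\triangleq H\,\P_\pi\{\theta+G>N+1\}=\pi_0B_N+(1-\pi_0)Hr^{N+1}.
\]
The largest of these numbers is
\begin{equation}\label{eq:BN}
B_N\triangleq B_N(1)=
\begin{cases}
H\,\dfrac{p\,r^{N+1}-\varepsilon\,q^{N+1}}{p-\varepsilon},&p\ne\varepsilon,\\[2ex]
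H(1+Np)\,q^N,&p=\varepsilon .
\end{cases}
\end{equation}

\subsection{An inequality for every initial state}

Our first result bounds the sum of the truncation error and the delay that the optimal strategy accumulates after the horizon.

\begin{proposition}\label{P:tail}
For every $\pi\in S^M$ and $N\ge0$,
\[
\Delta_N(\pi)+\varepsilon b\,\E_\pi\big(\sigma-\max\{\theta,N+1\}\big)^+\le B_N(\pi_0).
\]
\end{proposition}

The proof compares $\sigma$ with all the rules $\sigma\wedge n$, $n\le N$, using geometric weights. Such weights are familiar from the randomized ski-rental rule of Karlin, Manasse, McGeoch, and Owicki \cite{KMMO}, which Ma and Tzamos \cite{MT} adapt to the purchase of information.

\subsection{The truncated Bayes risk}

Proposition \ref{P:tail} does not use the fact that an early change and a late change produce the same kind of data. At the initial state $\pi^*$ this fact leads to a better bound. We need the condition
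\begin{equation}\label{eq:W}
(\T V)(e_0)\le h(e_0),
\end{equation}
which says that it does no harm to wait when one is certain that no change has occurred. It holds if $a_{0j}\ge\sum_i\nu_ia_{ij}$ for every $j$, because $(\T V)(e_0)\le(\T h_j)(e_0)=qa_{0j}+p\sum_i\nu_ia_{ij}$. All the numerical examples in \cite{DGP} are of this kind.

A \emph{word} is a finite sequence $w=(x_1,\ldots,x_n)$ in $E$. We write $wx$ for $w$ followed by $x$, and $w^-\triangleq(x_2,\ldots,x_n)$. Define the unnormalized posterior by $\alpha(\varnothing)\triangleq\pi^*$ and $\alpha(wx)\triangleq D(\alpha(w),x)$. Define $\alpha^\circ$ in the same way from $\alpha^\circ(\varnothing)\triangleq e_0$. Let
\[
v(w)\triangleq V(\alpha(w)),\qquad v^\circ(w)\triangleq V(\alpha^\circ(w)),\qquad
s\triangleq(1-p_0)q,\qquad\beta\triangleq\frac p{1-s}\in(0,1].
\]
Call $w$ a \emph{continuation word} if $v(w')<h(\alpha(w'))$ for every initial segment $w'$ of $w$, including $\varnothing$ and $w$. Under $\P_{\pi^*}$, we have $\sigma>n$ if and only if $(X_1,\ldots,X_n)$ is a continuation word, almost surely.

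The optimality equation bounds the growth of $v$ along continuation words, while concavity compares $w$ with its shift $w^-$. The difficulty is that the shift of a continuation word need not be one. The next lemma removes this difficulty by lowering $v$ on the words that the optimal strategy never sees.

\begin{lemma}\label{L:minorant}
Suppose that \eqref{eq:W} holds and $\pi^*\notin\Gamma$. There are nonnegative measurable functions $y$ and $z$ on words, with $z(\varnothing)=V(e_0)$, that have the following properties, where $\hat z(w)\triangleq f_0(x_1)z(w^-)$.
\begin{itemize}
\item[(a)] On nonempty words, $s\hat z\le y\le v$ and $z=\beta y+(1-\beta)\hat z\le v^\circ$.
\item[(b)] For every nonempty word $w$, we have $\int_E y(wx)\,m(dx)\le\rho\,y(w)+\kappa H\alpha_0(w)$.
\item[(c)] For every continuation word $w$ and every $x\in E$, we have $y(wx)=v(wx)$.
\end{itemize}
\end{lemma}

Integration over all words of a given length turns these properties into scalar recursions, which give the following bound.

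\begin{proposition}\label{P:bayes}
If $p_0\in\{0,1\}$ or \eqref{eq:W} holds, then $R_N^*-R^*\le H\rho^N$ for every $N\ge0$.
\end{proposition}

\subsection{The bounds and their optimality}

We can now state the quantitative form of Theorem \ref{T:DGP}.

\begin{theorem}\label{T:main}
Take $H=b=\|h\|$. The following hold in every model, for all $N\ge0$ and $\pi\in S^M$.
\begin{itemize}
\item[(a)] For every $j\in\Mh$,
\[
\Gamma^{(j)}\subseteq\Gamma_N^{(j)}\subseteq e_j+\Big(1+\frac{B_N}{c}\Big)\big(\Gamma^{(j)}-e_j\big).
\]
\item[(b)] We have $\E_\pi\psi(\sigma)\le\E_\pi\psi(\theta+G)$ for every nondecreasing convex function $\psi$ on $\{0,1,\ldots\}$. In particular, $\E_\pi u^\sigma<\infty$ for $1\le u<1/\rho$.
\item[(c)] We have $V^N(\pi)-V(\pi)\le B_N(\pi_0)$.
\item[(d)] If $p_0\in\{0,1\}$ or \eqref{eq:W} holds, then $R_N^*-R^*\le H(1-\min\{p,c/H\})^N$.
\end{itemize}
\end{theorem}

These bounds involve the same parameters as Theorem \ref{T:DGP}(d). In terms of those parameters they are the best possible.

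\begin{theorem}\label{T:sharp}
Fix $0<c<H$, $p\in(0,1)$, and $N\ge1$. Consider all models with delay cost $c$, hazard rate $p$, and $\|h\|=H$.
\begin{itemize}
\item[(a)] The factor $1+B_N/c$ in Theorem \ref{T:main}(a) cannot be replaced by a smaller one.
\item[(b)] For every nondecreasing convex $\psi$, the supremum of $\E_{e_0}\psi(\sigma)$ is $\E_{e_0}\psi(\theta+G)$.
\item[(c)] For every $x\in[0,1)$, the supremum of $\Delta_N(\pi)$ over these models and over states with $\pi_0=x$ is $B_N(x)$. Hence the supremum of $\|\Delta_N\|$ is $B_N$.
\item[(d)] The supremum of $\Delta_N(e_0)$, which is $R_N^*-R^*$ for $p_0=0$, is $H(1-\min\{p,c/H\})^N$.
\end{itemize}
Finite observation spaces suffice throughout. In {\rm(b)} and {\rm(d)} one can take $a_{ij}=H$ for all $i\ne j$.
\end{theorem}

The worst-case truncation error is thus known for every value of $\pi_0$, and it is discontinuous at $\pi_0=1$. When $p=c/H$, it drops there by the factor $1+Np$. The reason is visible in the extremal models. Their post-change observations are shares in Shamir's secret-sharing scheme \cite{Sha}, so that $\mu$ stays hidden for a prescribed random time. For (a) and (c) we add one alternative that has a small initial probability, is very costly to miss, and is almost never produced by a later change. Its fading posterior weight acts as a clock that expires just after stage $N$. No such clock is available at $e_0$.

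If $c\ge H$, then $B_N=H\rho^N=Hq^N$. This error is attained at $e_0$ when the laws $\P_0,\ldots,\P_M$ are mutually singular and $a_{ij}=H$ for $i\neq j$.

\subsection{The rate for given costs and for a given model}

The suprema in Theorem \ref{T:sharp} range over all $M$ and all cost matrices with $\|h\|=H$. We do not determine the best constants when these are fixed, but the best exponential rate is as follows.

\begin{corollary}\label{C:costs}
Fix $M$, $\nu$, $c$, $p$, and costs with $a_{0j}>0$ for every $j$. Let $b^*\triangleq\max\{h(\pi):\pi_0=0\}$. Then, with $c/0\triangleq\infty$,
\[
\sup_{\P_0,\ldots,\P_M}\ \limsup_{N\to\infty}\|\Delta_N\|^{1/N}=1-\min\{p,c/b^*\}.
\]
\end{corollary}

Now fix the laws of the observations as well, and write $\sigma_c$ for the optimal alarm time at delay cost $c$. By the Markov property, $\sup_\pi\P_\pi\{\sigma_c>N\}$ is submultiplicative in $N$. Hence
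\[
\lambda(c)\triangleq\lim_{N\to\infty}\sup_\pi\P_\pi\{\sigma_c>N\}^{1/N}=\inf_{N\ge1}\sup_\pi\P_\pi\{\sigma_c>N\}^{1/N}
\]
exists. It is the spectral radius of $\T$ killed on $\Gamma$. Since $\Gamma$ grows with $c$, the function $\lambda$ is nonincreasing.

\begin{theorem}\label{T:rate}
In every model and for every $c>0$,
\[
\lambda(c+)\le\liminf_{N\to\infty}\|\Delta_N\|^{1/N}\le\limsup_{N\to\infty}\|\Delta_N\|^{1/N}\le\lambda(c).
\]
In particular, $\|\Delta_N\|^{1/N}\to\lambda(c)$ for all but countably many $c$.
\end{theorem}

\section{Special cases and examples}\label{sec:examples}

\subsection{Change detection}

Let $M=1$ and $a_{01}=1$. With $H=1$ and $b=\min\{1,c\}$, Proposition \ref{P:tail} reduces to the elementary bound $\Delta_N(\pi)\le\pi_0q^N$.

This case already shows that the exceptional set in Theorem \ref{T:rate} can be nonempty. On two symbols, take $f_0=(1,0)$ and $f_1=(\gamma,1-\gamma)$ with $0<\gamma<q$, and let $c=(q-\gamma)/\gamma$. Write $\Phi_n\triangleq\Pi_n^{(1)}/\Pi_n^{(0)}$. The risk of an integrable stopping time is
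\[
\pi_0+\E_\pi\sum_{n<\tau}\big(c\,\Pi_n^{(1)}-p\,\Pi_n^{(0)}\big).
\]
As long as only the first symbol appears, $p-c\Phi_n=(\gamma/q)^n(p-c\Phi_0)$. After the second symbol, $\Phi_n=\infty$. So a summand that is nonnegative is followed only by nonnegative ones. It follows that $\sigma$ is the first time that $c\Phi_n\ge p$, and that $\sigma\wedge N$ solves the truncated problem. Therefore $\|\Delta_N\|=p\gamma^N/(1-\gamma)$, whereas $\lambda(c)\ge q>\gamma$.

\subsection{Multi-hypothesis testing}

Let $p_0=1$ and $c<b^*$. The false-alarm costs play no role, so we may set them equal to $b^*$ and take $H=b=b^*$. Then
\begin{equation}\label{eq:testing}
R_N^*-R^*\le b\,(1-c/b)^{N+1}.
\end{equation}
Here the running cost is constant, and \eqref{eq:testing} is a bound of the kind found in \cite{LR}. We show that it cannot be improved even for two simple hypotheses and three symbols.

Take $\nu=(\omega,1-\omega)$, $f_1=(r,\varepsilon,0)$, and $f_2=(\eta,0,1-\eta)$. Let $a_{21}=\eta^{-N-1/2}$ and $a_{12}=ba_{21}/(a_{21}-b)$, so that $b^*=b$, and let $\eta\to0$. Stop at the first occurrence of the second or third symbol, or at stage $N+1$ if that comes earlier. Decide $2$ only after the third symbol. This strategy gives
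\[
R^*\le\omega b(1-r^{N+1})+(1-\omega)c+o(1).
\]
A strategy with $\tau\le N$ stops at some stage $n\le N$ when it sees only the first symbol. Its risk is at least
\[
\omega b(1-r^n)+\min\{\omega a_{12}r^n,\ (1-\omega)a_{21}\eta^n\},
\]
which is at least $\omega b$ for small $\eta$. Letting $\omega\uparrow1$ proves the claim.

\subsection{Cheap false alarms}

For $0<p_0<1$, condition \eqref{eq:W} cannot be removed from Theorem \ref{T:main}(d). When it fails, the bound $B_N(1-p_0)$ of part (c) still applies.

\begin{proposition}\label{P:cheap}
There is a model with $p_0=1/4$, $p=c=1/20$, and $\|h\|\le1$ in which $R_2^*-R^*>(19/20)^2$.
\end{proposition}

\section{On the number of value iterations}\label{sec:iterations}

The function $V^N$ is the result of $N$ exact steps of value iteration started from $h$. For $c<\|h\|$, Theorems \ref{T:main} and \ref{T:sharp} show that $N$ steps guarantee a uniform accuracy $\eta$ in all models if and only if $B_N\le\eta$. The number of steps needed is therefore of order $\log(1/\eta)$, and it does not depend on $M$. Theorem \ref{T:main}(a) also certifies the computed regions. The set $\Gamma_N^{(j)}$ contains $\Gamma^{(j)}$, and its contraction toward $e_j$ by the factor $c/(c+B_N)$ is contained in $\Gamma^{(j)}$.

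Consider the example of \cite[Section 5.4]{DGP}, in which $M=3$, $c=1$, $p=1/20$, $a_{0j}=40$, and every false isolation costs $20$. For $\eta=0.01$, Theorem \ref{T:DGP}(d) asks for $N=240{,}000$. By \eqref{eq:BN} with $H=b=40$, the value $N=354$ is enough. Averaging $h_1,h_2,h_3$ shows that \eqref{eq:majorant} also holds with $H=40$ and $b=40/3$, and then $N=183$ is enough. These figures do not include the error from discretizing $S^M$.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{P:tail}}

Write $\Delta=\Delta_N(\pi)$. By Theorem \ref{T:DGP}(c), the risk of $\sigma\wedge n$ is $V(\pi)+\E_\pi[(h-V)(\Pi_n)\II{\sigma>n}]$. This rule is allowed in the truncated problem when $n\le N$. Hence
\begin{equation}\label{eq:regret}
\Delta\le\E_\pi\big[(\bar h-V)(\Pi_n)\II{\sigma>n}\big],\qquad0\le n\le N .
\end{equation}
Let
\begin{equation}\label{eq:J}
J_n\triangleq\E_\pi\sum_{k\ge n}(1-\Pi_k^{(0)})\II{\sigma>k}
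=\sum_{k\ge n}\P_\pi\{\theta\le k<\sigma\}=\E_\pi(\sigma-\theta\vee n)^+ ,
\end{equation}
which is finite. The Markov property and the optimality of $\sigma$ give $\E_\pi[V(\Pi_n)\II{\sigma>n}]\ge cJ_n\ge\varepsilon bJ_n$. Also,
\[
\E_\pi[\bar h(\Pi_n)\II{\sigma>n}]\le H\,\P_\pi\{\theta>n\}+b(J_n-J_{n+1}).
\]
So \eqref{eq:regret} implies $bJ_{n+1}\le rbJ_n+H\P_\pi\{\theta>n\}-\Delta$. In terms of $g_n\triangleq\Delta+\varepsilon bJ_n$, this reads
\[
g_{n+1}\le r\,g_n+\varepsilon H\,\P_\pi\{\theta>n\},\qquad0\le n\le N .
\]
Moreover, $g_0\le\Delta+V(\pi)=V^N(\pi)\le H$. Conditioning on whether $G=1$ shows that the sequence $H\P_\pi\{\theta+G>n\}$ satisfies the same recursion with equality, and it starts at $H$. Therefore $g_{N+1}\le B_N(\pi_0)$. \qed

\subsection{Proof of Lemma \ref{L:minorant}}

For a nonempty word $w=(x_1,\ldots,x_n)$, let $F(w)$ be the vector with $F_0(w)=0$ and $F_i(w)=\nu_i\prod_{k\le n}f_i(x_k)$. Splitting according to whether $\theta\le1$ gives
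\[
\alpha(w)=(1-s)F(w)+sf_0(x_1)\alpha^\circ(w^-),\qquad
\alpha^\circ(w)=pF(w)+qf_0(x_1)\alpha^\circ(w^-).
\]
Since $\beta(1-s)=p$ and $\beta s+1-\beta=q$, it follows that
\begin{equation}\label{eq:mix}
\alpha^\circ(w)=\beta\alpha(w)+(1-\beta)f_0(x_1)\alpha^\circ(w^-).
\end{equation}
The function $V$ is nonnegative, concave, and homogeneous on $\R_+^{M+1}$, and hence superadditive. Thus
\begin{equation}\label{eq:super}
v(w)\ge sf_0(x_1)v^\circ(w^-),\qquad
v^\circ(w)\ge\beta v(w)+(1-\beta)f_0(x_1)v^\circ(w^-).
\end{equation}
If $w$ is a continuation word, the optimality equation and $c\ge\kappa b$ give
\begin{equation}\label{eq:drift}
\begin{aligned}
\int_E v(wx)\,m(dx)&=v(w)-c\big(|\alpha(w)|-\alpha_0(w)\big)\\
&\le\rho\,v(w)+\kappa H\alpha_0(w)-\kappa\big[\bar h(\alpha(w))-v(w)\big].
\end{aligned}
\end{equation}
The bracket is nonnegative.

We construct $y$ and $z$ by induction on the length of the word, and we carry along the additional property
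\begin{equation}\label{eq:zdrift}
\int_E z(wx)\,m(dx)\le\rho\,z(w)+\kappa H\alpha_0^\circ(w).
\end{equation}
On nonempty words, $z$ is always defined by the formula in (a). On words of length one, put $y=v$. Then (a) holds for them by \eqref{eq:super}, and (c) holds for $w=\varnothing$. By \eqref{eq:W},
\begin{equation}\label{eq:start}
\int_E z(x)\,m(dx)\le(\T V)(e_0)=V(e_0)=z(\varnothing)\le H .
\end{equation}
This implies \eqref{eq:zdrift} for $w=\varnothing$.

Suppose that $y$ and $z$ are defined and satisfy (a) on words of length at most $n$, and that \eqref{eq:zdrift} and (c) hold for $w$ of length less than $n$. Let $w$ have length $n$. Then $\hat z(wx)=f_0(x_1)z(w^-x)$ is already defined, and \eqref{eq:zdrift} for $w^-$ gives
\begin{equation}\label{eq:hatdrift}
\int_E\hat z(wx)\,m(dx)\le\rho\,\hat z(w)+\kappa Hf_0(x_1)\alpha_0^\circ(w^-).
\end{equation}
We set
\[
y(wx)\triangleq s\hat z(wx)+t(w)\big[v(wx)-s\hat z(wx)\big]
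\]
for a number $t(w)\in[0,1]$. The bracket is nonnegative by \eqref{eq:super} and $z\le v^\circ$. The choice $t(w)=0$ satisfies (b). Indeed, multiply \eqref{eq:hatdrift} by $s$, and use $s\hat z(w)\le y(w)$ and $\alpha_0(w)=sf_0(x_1)\alpha_0^\circ(w^-)$. Let $t(w)$ be the largest number in $[0,1]$ that satisfies (b). It is measurable in $w$, because the integral in (b) is finite and affine in $t(w)$.

Property (a) for $wx$ follows from the construction and \eqref{eq:super}. Adding $\beta$ times (b) to $1-\beta$ times \eqref{eq:hatdrift}, and using \eqref{eq:mix}, gives \eqref{eq:zdrift} for $w$. Finally, let $w$ be a continuation word. Then $y(w)=v(w)$ by (c) for its initial segment of length $n-1$. So \eqref{eq:drift} shows that $t(w)=1$, which is (c) for $w$. \qed

\subsection{Proof of Proposition \ref{P:bayes}}

Write $\Delta=R_N^*-R^*$. If $p_0=1$, Proposition \ref{P:tail} gives $\Delta\le Hr^{N+1}\le H\rho^N$. If $\pi^*\in\Gamma$, then $\Delta=0$. If $p_0=0$ and $\pi^*=e_0\notin\Gamma$, then \eqref{eq:W} holds. So we may assume that Lemma \ref{L:minorant} applies.

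Let $Y_n$ and $Z_n$ be the integrals of $y$ and $z$ over $E^n$ with respect to $m^{\otimes n}$, and let $Z_0=z(\varnothing)$. They are finite. The integral of $\hat z$ over $E^n$ is $Z_{n-1}$. Part (a) of the lemma therefore gives
\[
Z_n=\beta Y_n+(1-\beta)Z_{n-1}\quad(n\ge1),\qquad W_n\triangleq Y_{n+1}-sZ_n\ge0\quad(n\ge0).
\]
Eliminating $Z$ and using $\beta s+1-\beta=q$, we obtain
\begin{equation}\label{eq:Wrec}
W_n=Y_{n+1}-qY_n+(1-\beta)W_{n-1},\qquad n\ge1 .
\end{equation}
Since $\pi^*\notin\Gamma$, we have $Y_1=(\T V)(\pi^*)\le R^*\le H-\Delta$. By \eqref{eq:start}, $Z_1\le Z_0$, which means that $Y_1\le Z_0$. Hence
\begin{equation}\label{eq:W0}
W_0\le(1-s)(H-\Delta).
\end{equation}

Inequality (b) of the lemma holds on all nonempty words. On continuation words it holds with a slack of at least $\kappa[\bar h(\alpha(w))-v(w)]$, by (c) and \eqref{eq:drift}. The integral of this bracket over the continuation words of length $n$ is the right-hand side of \eqref{eq:regret} for $\pi=\pi^*$. The integral of $\alpha_0$ over $E^n$ is $sq^{n-1}$. Thus
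\[
Y_{n+1}\le\rho Y_n+\kappa Hsq^{n-1}-\kappa\Delta,\qquad1\le n\le N .
\]
Define $u_1=1$ and $u_{n+1}=\rho u_n+\kappa sq^{n-1}$, so that $u_{n+1}-qu_n=\rho^{n-1}(p-\kappa(1-s))$. The numbers $\xi_n\triangleq Hu_n-\Delta-Y_n$ satisfy $\xi_1\ge0$ and $\xi_{n+1}\ge\rho\xi_n$ for $1\le n\le N$. They are therefore nonnegative, and $\rho\ge q$ gives $\xi_{n+1}\ge q\xi_n$. That is,
\begin{equation}\label{eq:Ydiff}
Y_{n+1}-qY_n\le H\rho^{n-1}\big(p-\kappa(1-s)\big)-p\Delta,\qquad1\le n\le N .
\end{equation}

We claim that $W_n\le(1-s)(H\rho^n-\Delta)$ for $0\le n\le N$. For $n=0$ this is \eqref{eq:W0}. If it holds for $n-1$, then \eqref{eq:Wrec}, \eqref{eq:Ydiff}, and $(1-\beta)(1-s)=1-s-p$ give
\begin{align*}
W_n&\le H\rho^{n-1}\big(p-\kappa(1-s)\big)-p\Delta+(1-s-p)(H\rho^{n-1}-\Delta)\\
&=(1-s)(H\rho^n-\Delta).
\end{align*}
Since $W_N\ge0$ and $s<1$, we conclude that $\Delta\le H\rho^N$. \qed

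\subsection{Proof of Theorem \ref{T:main}}

Parts (c) and (d) follow from Propositions \ref{P:tail} and \ref{P:bayes}.

For (a), the first inclusion is in Theorem \ref{T:DGP}(b). The function $g(\pi)\triangleq h_j(\pi)-c(1-\pi_0)-(\T V)(\pi)$ is convex, and $g(e_j)=-c$. If $\pi\in\Gamma_N^{(j)}$, then
\[
g(\pi)\le h_j(\pi)-V(\pi)=\Delta_N(\pi)\le B_N .
\]
Hence $g\le0$ at the point $\tilde\pi\triangleq e_j+(\pi-e_j)/(1+B_N/c)$. The set $\{h=h_j\}$ is convex and contains $\pi$ and $e_j$, so it contains $\tilde\pi$. By the optimality equation, $\tilde\pi\in\Gamma^{(j)}$.

For (b), Proposition \ref{P:tail} with $b=H$ gives, for $n\ge1$,
\[
\E_\pi(\sigma-\theta\vee n)^+\le\varepsilon^{-1}\P_\pi\{\theta+G>n\}=\E_\pi(\theta+G-\theta\vee n)^+ .
\]
The equality holds because $G$ is memoryless. The display is also true for $n=0$, since $cJ_0\le H$. Adding $\E_\pi(\theta-n)^+$ to both sides gives $\E_\pi(\sigma\vee\theta-n)^+\le\E_\pi(\theta+G-n)^+$. This proves (b), because every nondecreasing convex $\psi$ has the form $\psi(k)=\psi(0)+\sum_{n\ge0}\gamma_n(k-n)^+$ with $\gamma_n\ge0$. (For $\theta=0$, this is a discrete form of the comparison of Marshall and Proschan \cite{MP} between a lifetime with bounded mean residual life and the exponential law.) \qed

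\subsection{Proof of Theorem \ref{T:sharp}}

The upper bounds are in Theorem \ref{T:main}. Note that $c=\varepsilon H$, and therefore
\begin{equation}\label{eq:Gmean}
c\,\E(G\wedge k)=H(1-r^k),\qquad k\ge0 .
\end{equation}

We first describe the basic model. Let $Q$ be a large prime and $\mathcal A\triangleq\mathbb F_Q^4$. A \emph{polynomial type} is a pair $(k,g)$, where $k\ge1$ and $g$ is a polynomial over $\mathbb F_Q$ of degree at most $2k-2$. Under this type an observation is $(U,g(U),U',g(U'))\in\mathcal A$, with $U$ and $U'$ independent and uniform. We regard it as two points of the plane. Before the change, every observation equals a fixed symbol $\circ\notin\mathcal A$.

Let $\theta$ have a law as in Section \ref{sec:problem}, and let $L\ge1$ be a bounded integer random variable independent of $\theta$. Put $K\triangleq L+\II{\theta\ge1}$. Given $(\theta,L)$, let $\mu$ be uniform on the polynomial types with $k=K$. Then $T\triangleq\theta+L$ is the time of the $K$th post-change observation. Denote the resulting law by $\P'$, its initial state by $\pi'$, and the law of $\mu$ when $K=L+1$ by $\nu'$.

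Let $A_n$ be the event that $T>n$ and that the abscissae observed up to time $n$ are distinct. Let $A_\tau\triangleq\bigcup_n(A_n\cap\{\tau=n\})$. Let $\hat T$ be the first time at which some number $\ell\ge1$ of observations in $\mathcal A$ have been seen and their $2\ell$ points lie on the graph of a polynomial of degree at most $2\ell-2$. Below, $Q\to\infty$ with all other parameters fixed, and the error terms are uniform over strategies.

\begin{lemma}\label{L:secret}
Under $\P'$ the following hold.
\begin{itemize}
\item[(a)] Given $A_n$, $\theta$, and $X_1,\ldots,X_n$, the variable $L$ has its prior law conditioned on $L>n-\theta$, and no value of $\mu$ has probability greater than $1/Q$. Outside one event of probability $O(1/Q)$, we have $A_n=\{T>n\}$ for all $n$.
\item[(b)] We have $\theta\le\hat T\le T$, and some decision made at $\hat T$ equals $\mu$ with probability $1-O(1/Q)$.
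\item[(c)] If $L=G\wedge k$ for a constant $k$ with $\theta+k>N$ almost surely, then every stopping time $\tau\le N$ satisfies $c\,\E'(\tau-\theta)^++H\,\P'(A_\tau)\ge H-O(1/Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k>\ell$, exactly $Q^{2k-1-2\ell}\ge Q$ polynomials of degree at most $2k-2$ pass through $2\ell$ given points with distinct abscissae. So, given $\theta$ and $K=k$, each sequence of $\ell$ post-change observations with distinct abscissae has probability $Q^{-4\ell}$, whatever the value of $k>\ell$. This gives the first sentence of (a). The second holds because $K$ is bounded, so that the first $2K$ abscissae are distinct with probability $1-O(1/Q)$.

For $1\le\ell<K$ and distinct abscissae, the $2\ell$ ordinates are uniform. They fit a polynomial of degree at most $2\ell-2$ with probability $1/Q$. For $\ell=K$ they always fit, and they determine the polynomial. This proves (b).

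For $n<N$, part (a) gives
\[
\P'(A_n\cap\{\tau>n,\,T=n+1\})=\varepsilon\,\P'(A_n\cap\{\theta\le n<\tau\}).
\]
Summing over $n$, we get $1-\P'(A_\tau)\le\varepsilon\,\E'(\tau-\theta)^++O(1/Q)$, which is (c).
\end{proof}

\emph{Part (d).} Let $a_{ij}=H$ for all $i\ne j$, so that $\|h\|=h(e_0)=H$. If $\P_0,\ldots,\P_M$ are mutually singular, then $V(e_0)=0$ and $V^N(e_0)=Hq^N$. Next take the basic model with $\pi'=e_0$ and $L=G\wedge N$, letting $\Mh$ be the support of $\nu=\nu'$. By Lemma \ref{L:secret}(b) and \eqref{eq:Gmean}, $V(e_0)\le H(1-r^N)+o(1)$. By Lemma \ref{L:secret}(a), the expected terminal cost of any strategy is at least $H\P'(A_\tau)-H/Q$. So Lemma \ref{L:secret}(c) gives $V^N(e_0)\ge H-o(1)$. The two examples together yield $H\max\{q,r\}^N$.

\medskip
\emph{Part (b).} Use the same costs and initial state, but take $L=G'\wedge k$, where $G'$ is geometric with parameter $\varepsilon'\in(\varepsilon,1)$. We have
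\[
(\sigma-\theta)^+\ge L-(T-\sigma\vee\theta)^+ .
\]
By Lemma \ref{L:secret}(a), the last term has mean at most $\P'(A_\sigma)/\varepsilon'+o(1)$. Since $\sigma$ is optimal, Lemma \ref{L:secret}(a) and (b) give
\[
c\,\E' L+(H-c/\varepsilon')\,\P'(A_\sigma)-o(1)\le V(e_0)\le c\,\E' L+o(1).
\]
Because $H>c/\varepsilon'$, it follows that $\P'(A_\sigma)\to0$, and hence $\P'\{\sigma<T\}\to0$. The law of $T$ does not depend on $Q$. Fatou's lemma, applied to $\sum_n(\psi(n+1)-\psi(n))\P'\{\sigma>n\}$, gives $\liminf_Q\E'\psi(\sigma)\ge\E'\psi(\theta+G'\wedge k)$. Now let $k\to\infty$ and $\varepsilon'\downarrow\varepsilon$.

\medskip
\emph{Parts (a) and (c).} Take the basic model with $L=G\wedge(N+1)$ and any value of $\pi_0'$. Let $\Mh$ consist of the polynomial types with $k\le N+2$ and one more type $*$. Put
\[
\eta\triangleq Q^{-1/(2N+1)},\qquad\Lambda\triangleq\eta^{-N-1/2}=\sqrt Q .
\]
Under type $*$, an observation equals $\circ$ with probability $\eta$, is uniform on $\mathcal A$ with probability $\eta$, and otherwise equals a new symbol $\dagger$. Let $\nu$ be the mixture of $\nu'$, with weight $1-1/Q$, and the uniform law on $\Mh$. For polynomial types $i$ and $j$, set
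\[
a_{ij}=0,\qquad a_{*j}=\Lambda,\qquad a_{0j}=a_{0*}=a_{i*}=H .
\]
Then $h\le h_*\le H=h(e_0)$, so $\|h\|=H$. Let $\pi^\omega\triangleq\omega\pi'+(1-\omega)e_*$.

Consider the strategy that stops at the earliest of three times: the first $\dagger$, the time $\hat T$, and the first $n\ge N+1$ by which an observation in $\mathcal A$ has appeared. It decides $*$ after a $\dagger$, and a polynomial type otherwise. Under $\P'$ it has no terminal cost, and its delay is at most $G\wedge(N+1-\theta)^+$. By \eqref{eq:Gmean}, its risk under $\P'$ is at most $H-B_N(\pi_0')$. Under $\P_{e_*}$ its expected delay is at most $1/(1-2\eta)$. It then errs only if $\hat T\le N$ or the first $N+1$ observations contain no $\dagger$. So its expected terminal cost is at most $\Lambda[O(1/Q)+(2\eta)^{N+1}]=o(1)$. The uniform part of $\nu$ contributes $O(\Lambda/Q)=o(1)$. Hence, for all $\omega\in[0,1]$,
\begin{equation}\label{eq:clock}
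V(\pi^\omega)\le\omega\big(H-B_N(\pi_0')\big)+(1-\omega)c+o(1).
\end{equation}

Now fix $\omega<1$, and let $(\tau,d)$ be any strategy with $1\le\tau\le N$. Consider a word of length $n\le N$ that has $\ell$ letters in $\mathcal A$ and no $\dagger$. Under $\P_{e_*}$ it has probability $\eta^nQ^{-4\ell}$. Under $\P'$, the probability that it is observed and $A_n$ occurs is at most $Q^{-4\ell}$. Therefore $\P_{e_*}\{d\ne*\}\ge\eta^N\P'(A_\tau\cap\{d\ne*\})$, and
\begin{align*}
R_{\pi^\omega}(\tau,d)\ge{}&\omega(1-1/Q)\big[c\,\E'(\tau-\theta)^++H\,\P'(A_\tau\cap\{d=*\})\big]\\
&+(1-\omega)\big[c+\eta^{-1/2}\,\P'(A_\tau\cap\{d\ne*\})\big].
\end{align*}
Since $\eta^{-1/2}\to\infty$, Lemma \ref{L:secret}(c) shows that this is at least $\omega H+(1-\omega)c-o(1)$. For large $Q$, stopping at time zero costs $h(\pi^\omega)=h_*(\pi^\omega)=\omega H$, which is less. Thus $\pi^\omega\in\Gamma_N^{(*)}$, and \eqref{eq:clock} gives
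\[
\Delta_N(\pi^\omega)\ge\omega B_N(\pi_0')-(1-\omega)c-o(1).
\]
Taking $\pi_0'=x/\omega$ with $x<\omega<1$, and letting $Q\to\infty$ and then $\omega\uparrow1$, proves (c).

For (a), take $\pi'=e_0$. Suppose that the inclusion in Theorem \ref{T:main}(a) holds in all the models with a factor $C$. We may assume $C\ge1$, since the dilations increase with $C$. Then $\pi^{\omega/C}\in\Gamma^{(*)}$ for large $Q$, so $V(\pi^{\omega/C})=\omega H/C$. By \eqref{eq:clock}, $(\omega/C)B_N\le(1-\omega/C)c$, that is, $C\ge\omega(1+B_N/c)$. Let $\omega\uparrow1$. \qed

\subsection{Proof of Corollary \ref{C:costs}}

By the minimax theorem, some probability vector $(\gamma_j)$ satisfies $\sum_j\gamma_ja_{ij}\le b^*$ for all $i\in\Mh$. Since $h\le\sum_j\gamma_jh_j$, inequality \eqref{eq:majorant} holds with $b=\max\{b^*,c\}$ and $H=\max\{b,a_{01},\ldots,a_{0M}\}$. Proposition \ref{P:tail} and \eqref{eq:BN} give the upper bound.

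Mutually singular laws give $\Delta_N(e_0)=q^N\min_ja_{0j}$. If $c<b^*$, take $\varepsilon'\in(c/b^*,1)$. Let each post-change observation reveal $\mu$ with probability $\varepsilon'$ and be a blank otherwise. At a state with $\pi_0=0$ and $h(\pi)=b^*$, a blank leaves the posterior unchanged. Backward induction gives $\Delta_N(\pi)=(b^*-c/\varepsilon')(1-\varepsilon')^N$. Let $\varepsilon'\downarrow c/b^*$. \qed

\subsection{Proof of Theorem \ref{T:rate}}

By \eqref{eq:regret}, $\Delta_N(\pi)\le\|h\|\,\P_\pi\{\sigma_c>N\}$, which gives the upper bound. For the lower bound, fix $c'>c$ with $\lambda'\triangleq\lambda(c')>0$. In this proof, primes mark the objects that belong to the delay cost $c'$, and $J_n'(\pi)$ is defined as in \eqref{eq:J}. Using $\sigma'$ in the problem with cost $c$ shows that
\[
h-V\ge V'-V\ge(c'-c)J_0' .
\]
By the optimality equation, $\sum_{k<n}c(1-\Pi_k^{(0)})+V(\Pi_n)$ is a submartingale. Optional sampling and the strong Markov property then give
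\begin{equation}\label{eq:lower}
\Delta_N(\pi)\ge\inf_{\tau\le N}\E_\pi(h-V)(\Pi_\tau)\ge(c'-c)J_N'(\pi).
\end{equation}

Suppose first that $e_0\notin\Gamma$. The continuous function $h-V$ is positive at $e_0$, and it is at least $(c'-c)(1-\pi_0)$ outside $\Gamma'$. So it is at least some $\delta>0$ everywhere outside $\Gamma'$. The first inequality in \eqref{eq:lower} gives $\|\Delta_N\|\ge\delta\sup_\pi\P_\pi\{\sigma'>N\}\ge\delta(\lambda')^N$.

Suppose next that $e_0\in\Gamma\subseteq\Gamma'$. Let $f_\nu\triangleq\sum_i\nu_if_i$ and $0<\delta\le1/2$. If an observation $x$ moves the state $\pi$ to a state with $0<1-\Pi_1^{(0)}<\delta$, then $|D(\pi,x)|\le2\pi_0f_0(x)$ and $0<pf_\nu(x)\le2\delta f_0(x)$. The probability of such a step is therefore at most
\[
g(\delta)\triangleq2\,\P_0\{0<pf_\nu\le2\delta f_0\},
\]
which tends to zero with $\delta$. Before $\sigma'$ we have $\Pi_n\ne e_0$. So on $\{\sigma'>N+k\}$, either $1-\Pi_n^{(0)}\ge\delta$ for some $n\in(N,N+k]$, or $k$ such steps occur in a row. Hence
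\[
(\lambda')^{N+k}\le\sup_\pi\P_\pi\{\sigma'>N+k\}\le\|J_N'\|/\delta+g(\delta)^k .
\]
Given $t>0$, take $k=\lceil tN\rceil$ and choose $\delta$ with $g(\delta)^t<(\lambda')^{1+t}$. Then \eqref{eq:lower} gives $\liminf_N\|\Delta_N\|^{1/N}\ge(\lambda')^{1+t}$, and we let $t\downarrow0$.

In both cases the lower limit is at least $\lambda(c')$. Let $c'\downarrow c$. The last assertion holds because a monotone function has at most countably many jumps. \qed

\subsection{Proof of Proposition \ref{P:cheap}}

Let $\Mh$ be the set of polynomial types with $k=3$, and let $\nu$ be uniform. Under $\P_0$, an observation equals $\dagger$ with probability $1/60$ and is otherwise uniform on $\mathcal A$. Fix one type $j^*$, and set $a_{0j^*}=0$ and $a_{ij^*}=8$ for $i\in\Mh\setminus\{j^*\}$. All other costs $a_{ij}$ with $i\ne j$ equal $1$. Then $\|h\|\le1$. Again we let $Q\to\infty$.

Stop at the first $\dagger$ and decide $j^*$, which costs nothing. If, before that, the six points of the last three observations fit a polynomial of degree at most four, stop and name it. A block of three that begins before the change fits with probability $O(1/Q)$, and $\E\theta<\infty$. So the expected terminal cost is $O(1/Q)$. The delay is at most $3$ if $\theta=0$. If $\theta\ge1$, it is at most $2$, and it is zero when a $\dagger$ precedes the change. Given $\theta\ge1$, no $\dagger$ precedes the change with probability $p/(p+q/60)=60/79$. Thus, for large $Q$,
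\[
R^*\le\frac1{20}\Big(\frac14\cdot3+\frac34\cdot2\cdot\frac{60}{79}\Big)+o(1)<0.095 .
\]

Now let $n\le2$, and suppose that $X_1,\ldots,X_n$ contain no $\dagger$ and have distinct abscissae. Their likelihood is $Q^{-4n}$ given $\theta=0$, and at most $Q^{-4n}$ given any other value of $\theta$. So $1-\Pi_n^{(0)}\ge1/4$. Also $\Pi_n^{(i)}\le1/Q$ for every $i\in\Mh$, since at most four points have been seen. For $Q\ge8$ it follows that $h(\Pi_n)\ge1-1/Q$. Moreover, the conditional probability that $X_{n+1}=\dagger$ is at most $\frac34\cdot\frac1{60}\le c(1-\Pi_n^{(0)})$. Hence, for every $\tau\le2$, the probability of a $\dagger$ by time $\tau$ is at most $c\,\E(\tau-\theta)^++O(1/Q)$. Therefore $R_2^*\ge1-O(1/Q)$, and $R_2^*-R^*>0.9025=(19/20)^2$ for large $Q$. \qed

\begin{thebibliography}{99}

\bibitem{DG} S.~Dayanik and C.~Goulding. Sequential detection and identification of a change in the distribution of a Markov-modulated random sequence. \emph{IEEE Trans. Inform. Theory}, 55, 2009.

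\bibitem{DGP} S.~Dayanik, C.~Goulding, and H.~V. Poor. Bayesian sequential change diagnosis. \emph{Math. Oper. Res.}, 33:475--496, 2008. arXiv:0710.4847.

\bibitem{DPY} S.~Dayanik, W.~B. Powell, and K.~Yamazaki. Asymptotically optimal Bayesian sequential change detection and identification rules. \emph{Ann. Oper. Res.}, 208:337--370, 2013.

\bibitem{Han} E.~A. Hansen. Suboptimality bounds for stochastic shortest path problems. In \emph{Proc. Conference on Uncertainty in Artificial Intelligence}, 2011. arXiv:1202.3729.

\bibitem{Hoe} W.~Hoeffding. Lower bounds for the expected sample size and the average risk of a sequential procedure. \emph{Ann. Math. Statist.}, 31:352--368, 1960.

\bibitem{KMMO} A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki. Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica}, 11:542--571, 1994.

\bibitem{Lai} T.~L. Lai. Sequential multiple hypothesis testing and efficient fault detection-isolation in stochastic systems. \emph{IEEE Trans. Inform. Theory}, 46:595--608, 2000.

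\bibitem{LR} B.~Lincoln and A.~Rantzer. Relaxing dynamic programming. \emph{IEEE Trans. Automat. Control}, 51:1249--1260, 2006.

\bibitem{MT} M.~Ma and C.~Tzamos. Buying information for stochastic optimization. In \emph{Proc. International Conference on Machine Learning}, 2023.

\bibitem{MLC} X.~Ma, L.~Lai, and S.~Cui. Two-stage Bayesian sequential change diagnosis. \emph{IEEE Trans. Signal Process.}, 69, 2021.

\bibitem{MP} A.~W. Marshall and F.~Proschan. Classes of distributions applicable in replacement with renewal theory implications. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 395--415, 1972.

\bibitem{Nik} I.~V. Nikiforov. A generalized change detection problem. \emph{IEEE Trans. Inform. Theory}, 41:171--187, 1995.

\bibitem{Sha} A.~Shamir. How to share a secret. \emph{Comm. ACM}, 22:612--613, 1979.

\bibitem{Tar} A.~G. Tartakovsky. An asymptotic theory of joint sequential changepoint detection and identification for general stochastic models. \emph{IEEE Trans. Inform. Theory}, 67, 2021. arXiv:2102.01306.

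\bibitem{Wald} A.~Wald. \emph{Statistical Decision Functions}. Wiley, New York, 1950.

\end{thebibliography}

\end{document}
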